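# Finitely many forbidden patterns and the growth of allowed patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** The order patterns allowed by a map are those that avoid its forbidden root patterns in adjacent positions. One forbidden pattern leaves factorially many allowed patterns, whereas a piecewise monotone map has only exponentially many. We determine, up to exponential factors, all growth rates that a finite set of forbidden patterns can produce. Unless it vanishes eventually, the number of allowed patterns of length $n$ is $e^{O(n)}n^{\alpha n}$ divided by a finite product $(\log n)^{\beta_1n}(\log\log n)^{\beta_2n}\cdots$. The exponents are rational and can be computed from the set. We also find exactly which exponents occur; in particular, every iterated logarithm does.

*Keywords:* Order patterns. Consecutive pattern avoidance. Growth rates. Linear extensions.

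## 1. Introduction

The orbits of an interval map need not realize every order pattern. Amigó, Elizalde and Kennel [2] organized the missing patterns around the minimal ones, which they called *forbidden root patterns*. They observed that the allowed patterns are the permutations avoiding the roots as consecutive patterns. Two very different growth rates appear in their paper. A single root of length at least 3 leaves between $c^nn!$ and $d^nn!$ permutations of length $n$, with $0<c,d<1$ [9]. A piecewise monotone map has only exponentially many allowed patterns [5]. Which growth rates can a finite list of forbidden patterns produce, and how can the rate be read off the list?

We answer both questions up to exponential factors. Let $a_n(\Pi)$ be the number of permutations of length $n$ that avoid a finite set $\Pi$ of consecutive patterns, and let $\log_j$ be the $j$-fold iterated logarithm. Theorem 1 states that either $a_n(\Pi)$ vanishes eventually, or

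$$a_n(\Pi)=e^{O(n)}\,\frac{n^{\alpha n}}{(\log n)^{\beta_1n}(\log_2n)^{\beta_2n}\cdots(\log_sn)^{\beta_sn}}\tag{1}$$

with computable rational exponents. These satisfy $\beta_j\ge0$ and $\beta_1+\dots+\beta_s\le\alpha\le1$, and all $\beta_j$ vanish if $\alpha=1$. Theorem 2 states that there is no other restriction. In particular, nothing lies between exponential growth and $n^{\varepsilon n}$. One can also decide whether a finite list forces exponential growth, a necessary condition for it to be the list of roots of a piecewise monotone map. Necessary conditions for this were studied by Elizalde and Liu [10].

Earlier work covers particular lists and the case $\alpha=1$. Kitaev [12] enumerated many classes defined by patterns of length 3. Ehrenborg, Kitaev and Perry [8] expanded $a_n(\Pi)/n!$ in the eigenvalues of an integral operator. Their expansion is much more precise than (1) when a nonzero eigenvalue exists. Otherwise it says only that $a_n(\Pi)/n!$ decays faster than every exponential, and (1) describes that decay. To our knowledge, even the convergence of $\log a_n(\Pi)/(n\log n)$ for general $\Pi$ is new. A comparable classification for hereditary properties of graphs is given in [4].

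Several of our tools have been used nearby. Consecutive patterns are counted through linear extensions in [11]. Our tied entries are related to the drift of loops in [1]. Asarin, Basset and Degorre [3] used idempotent cycles and Simon's factorization forests [13] to decide whether the volume of a timed language decays faster than exponentially. The same forests yield rational exponents for termination times in [7]. What we add is a count of the free entries of a cycle, and a recursion on graphs that produces one iterated logarithm at each step.

The paper is arranged as follows. Sect. 2 encodes permutations by paths in a labelled graph. Sect. 3 introduces free and tied entries, and Sect. 4 the recursion. Formula (1) and its consequences are proved in Sect. 5, and the converse in Sect. 6.

## 2. Order patterns and labelled graphs

We write a permutation as its sequence of ranks, which is the inverse of the notation in [2]. It *avoids* $\Pi$ if no block of adjacent entries is order-isomorphic to a member of $\Pi$. Let $m\ge2$ bound the lengths of the members of $\Pi$, and call a block of $m$ adjacent entries a *window*. The number of linear extensions of a poset $P$ is denoted by $\operatorname{ext}(P)$. Constants, including those in $O(\cdot)$, never depend on a path or its length.

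Fix $k\ge1$. A *letter* is a pair $(i,j)$ with $1\le i,j\le k+1$. A word $w$ of length $|w|=n$ describes the following process, which starts from a chain $R_0$ of $k$ items. If the $t$th letter is $(i,j)$, a new item $x_t$ is inserted into $R_{t-1}$ so that it has rank $i$ in the resulting chain $W_t$. The item of rank $j$ is then deleted, leaving $R_t$.

We call $x_1,\dots,x_n$ the *entries* of $w$. Let $\hat P_w$ be the order generated by the chains $W_t$, let $P_w$ be its restriction to the entries, and put
$$F(w)=\log\operatorname{ext}(P_w).$$

If two posets agree on their common elements, together they generate a partial order that induces the given ones. Elements on different sides are then comparable only through a common element. This applies to $w=uv$, the common part being $R_{|u|}$. Hence the poset of a factor of $w$ is an induced subposet of $P_w$, and $F(u)\le F(w)$ for every factor $u$. Moreover,

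$$F(uv)\le F(u)+F(v)+|uv|\log2,\tag{2}$$

and deleting the last letter of $w$ lowers $F$ by at most $\log|w|$.

By a *graph* we mean a finite directed multigraph that contains a cycle and has edges labelled by letters. We apply to paths the notation for their words. Let $F_\Gamma(n)$ be the maximum of $F(w)$ over the paths of length $n$ in $\Gamma$.

**Example 1.** Take $k=m-1$, and let the vertices of $\Gamma_\Pi$ be the permutations of length $k$. Each $\pi=\pi_1\cdots\pi_m$ avoiding $\Pi$ gives an edge, labelled $(\pi_m,\pi_1)$, from the pattern of $\pi_1\cdots\pi_{m-1}$ to that of $\pi_2\cdots\pi_m$. Along a path the deleted item is always the oldest, so the chains $W_t$ are the successive windows. The permutations whose windows follow $w$ are therefore the linear extensions of $\hat P_w$.

If there is no cycle, then $a_n(\Pi)=0$ for large $n$. Otherwise, since there are at most $(m!)^n$ paths of length $n$, and $\operatorname{ext}(P_w)\le\operatorname{ext}(\hat P_w)\le(n+k)^k\operatorname{ext}(P_w)$, we get

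$$\log a_{n+k}(\Pi)=F_{\Gamma_\Pi}(n)+O(n).\qquad\square\tag{3}$$

Comparisons across a word depend on finitely many data. For an item $x$ of $w$, let $x^+$ be the least rank in the final chain $R_n$ of an item $\ge x$, or $k+1$ if there is none. Let $x^-$ be the greatest rank in $R_n$ of an item $\le x$, or $0$ if there is none. Define $x_+$ and $x_-$ likewise using $R_0$. The *type* of $x$ in $w$ is $(x^+,x^-,x_+,x_-)$. There are at most $T=(k+1)^4$ types.

If $x$ has rank $r$ in $R_0$, put $U_w(r)=x^+$ and $D_w(r)=x^-$. Put also $U_w(k+1)=k+1$ and $D_w(0)=0$. These are weakly increasing self-maps of $\{1,\dots,k+1\}$ and $\{0,\dots,k\}$, with $U_{uv}=U_v\circ U_u$ and $D_{uv}=D_v\circ D_u$. Thus $\mu(w)=(U_w,D_w)$ takes values in a finite monoid $\mathcal M$, whose product we write so that $\mu(uv)=\mu(u)\mu(v)$.

In a word $uzv$, let $x$ be an entry of $u$ and $y$ an entry of $v$, with types taken in $u$ and $v$. Then

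$$x<y\iff U_z(x^+)\le y_-,\qquad x>y\iff D_z(x^-)\ge y_+.\tag{4}$$

For the same reason, the type in $pbs$ of the entry created by the letter $b$ is determined by $\mu(p)$, $b$ and $\mu(s)$.

## 3. Free and tied entries

**Definition.** A nonempty word $c$ is *idempotent* if $\mu(cc)=\mu(c)$. An entry $x$ of such a word is *tied* if $U_c(x^+)\le x_-$ or $D_c(x^-)\ge x_+$, and *free* otherwise. The number of free entries is $\varphi(c)$.

Let $c_1,\dots,c_N$ be idempotent words with the same value of $\mu$. In $c_1\cdots c_N$, consider entries that have the same type in their own factors, and whose factors have indices differing by at least 2. By (4), such entries are incomparable if the type is free. If it is tied, they are always in increasing order or always in decreasing order.

In particular, an entry of $c$ is free exactly when it is incomparable with its copy two factors later in $ccc$. It also follows that $\varphi(c^N)=N\varphi(c)$.

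**Lemma 1.** There is a constant $C$, depending only on $k$, with the following properties.

(a) If $w=c_1\cdots c_N$ as above, then
$$F(w)\le\sum_i\Big(F(c_i)+\varphi(c_i)\log\frac{|w|}{|c_i|}\Big)+C|w|.$$

(b) If $c$ is idempotent, then $F(c^N)\ge NF(c)+\varphi(c)N\log N-CN|c|$.

*Proof.* (a) Divide the entries into at most $2T$ classes, according to their type and the parity of the index of their factor. Record the restrictions of a linear extension to the factors, and the class of the entry of each rank. There are at most $(2T)^{|w|}\prod_i\operatorname{ext}(P_{c_i})$ records.

The record determines the order within every tied class. For a free class with $f_i$ entries in $c_i$, it remains to say how the factors are interleaved. By the multinomial theorem with weights $|c_i|/|w|$, this can be done in at most $\prod_i(|w|/|c_i|)^{f_i}$ ways. Multiplying over the free classes gives (a).

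(b) The chain polytope of a poset $P$ consists of the nonnegative weightings of $P$ in which every chain has weight at most 1. Its volume is $\operatorname{ext}(P)/|P|!$, by Stanley [14].

For each of the $N$ factors, choose a point of the chain polytope of $P_c$. Divide the weights of free entries by $2T+1$, and those of tied entries by $(2T+1)N$. On a chain of $P_{c^N}$, the entries of a given free type lie in at most two factors. Hence the free entries of the chain weigh at most $2T/(2T+1)$, and its tied entries weigh at most $1/(2T+1)$. We have thus obtained a point of the chain polytope of $P_{c^N}$. Comparing volumes, with $\ell=|c|$, gives
$$\operatorname{ext}(P_{c^N})\ge\frac{(N\ell)!}{(\ell!)^N}\operatorname{ext}(P_c)^N(2T+1)^{-N\ell}N^{-N(\ell-\varphi(c))}.$$
The first factor is at least $(N/e)^{N\ell}$. $\square$

A *loop* of a graph $\Gamma$ is a closed path with an idempotent word. Every nonempty closed path has a power that is a loop. Define
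$$\alpha=\alpha(\Gamma)=\sup_{c\text{ loop}}\frac{\varphi(c)}{|c|},\qquad\delta(c)=\alpha|c|-\varphi(c)\ge0.$$
We call $\delta(c)$ the *deficit* of $c$, and we call $\Gamma$ *exact* if some loop has deficit zero.

Simon's theorem [13] states the following. For every finite semigroup there is an $H$ such that every nonempty finite sequence of its elements is the sequence of leaves of an ordered rooted tree of height at most $H$, with this property: each internal node has either two children, or at least three children whose values are all the same idempotent. The value of a node is the product of the leaves below it.

We apply this to the semigroup consisting of a zero and the triples $(v,g,v')$, where $v,v'$ are vertices of $\Gamma$ and $g\in\mathcal M$. The product is $(v,g,v')(v',g',v'')=(v,gg',v'')$, and it is zero if the vertices do not match. Any division of a path into nonempty pieces then has such a tree. We identify each node with the subpath below it.

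If a node $\nu$ has at least three children, they are loops with the same value of $\mu$, and we put $\delta_\nu(c)=\delta(c)$ for each child $c$. If it has two children, we put $\delta_\nu(c)=0$. By Lemma 1(a) and (2), in both cases

$$F(\nu)\le\sum_{c\text{ child of }\nu}\Big(F(c)+\big(\alpha|c|-\delta_\nu(c)\big)\log\frac{|\nu|}{|c|}\Big)+O(|\nu|).\tag{5}$$

**Lemma 2.** For every division of a path $w$ into nonempty pieces $w_1,\dots,w_N$,
$$F(w)\le\sum_i\Big(F(w_i)+\alpha|w_i|\log\frac{|w|}{|w_i|}\Big)+O(|w|).$$

*Proof.* Sum (5) over the internal nodes and discard the deficits. Along the branch ending at $w_i$, the ratios $|\nu|/|c|$ multiply to $|w|/|w_i|$. The lengths of the internal nodes add up to at most $H|w|$. $\square$

## 4. Derived graphs

We now build a graph $\tilde\Gamma$ that recognizes free entries. Its vertices are the tuples $(v_0,\eta,v,g,h)$, where $v_0,v$ are vertices of $\Gamma$, and $\eta,g,h\in\mathcal M$ with $\eta$ idempotent. An edge $v\to v'$ of $\Gamma$ with letter $b$ gives the edges
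$$(v_0,\eta,v,g,\mu(b)h)\longrightarrow(v_0,\eta,v',g\mu(b),h),$$
all labelled $b$. A *complete path* is a nonempty path from some $(v_0,\eta,v_0,1,\eta)$ to $(v_0,\eta,v_0,\eta,1)$. We delete all vertices and edges that lie on no complete path. Let $K$ be the number of remaining vertices.

Along a complete path, the last two coordinates are the values of $\mu$ on the part already read and on the part still to be read. Complete paths therefore correspond bijectively to loops of $\Gamma$. By the last observation of Sect. 2, each edge determines whether the entry it creates is free. If it is, we *mark* the edge. The *mean* of a closed path is its proportion of marked edges.

**Definition.** The *derived graph* $\Gamma'$ is the union of the simple cycles of $\tilde\Gamma$ of largest mean.

There are such cycles, since complete paths can be arbitrarily long. Closed paths of $\Gamma'$ project to closed paths of $\Gamma$ with the same words, so $\alpha(\Gamma')\le\alpha(\Gamma)$.

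**Lemma 3.** (a) The largest mean is $\alpha=\alpha(\Gamma)$, which is therefore rational. Every closed path of $\Gamma'$ has mean $\alpha$.

(b) Every path $z$ of $\Gamma'$ is a factor of a loop $c$ of $\Gamma$ with $|c|\le|z|+2K$ and $\delta(c)\le3K$.

(c) The complete path of a loop $c$ has $O(1+\delta(c))$ edges outside $\Gamma'$.

*Proof.* (a) Let $\alpha^*$ be the largest mean. Every path of $\tilde\Gamma$ decomposes into simple cycles and a remainder of fewer than $K$ edges. Hence $N\varphi(c)=\varphi(c^N)\le\alpha^*N|c|+K$ for every loop $c$ and every $N$, so $\alpha\le\alpha^*$. Inserting many copies of a cycle of mean $\alpha^*$ into a complete path gives the opposite inequality.

Given a closed path $z$ of $\Gamma'$, complete each of its edges to a cycle of mean $\alpha$. The completing paths, taken in reverse order, form a closed path $y$, possibly empty. Together $z$ and $y$ have mean $\alpha$, and neither can have a larger mean. So $z$ has mean $\alpha$.

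(b) The path $z$ can be closed within $\Gamma'$ by at most $K$ edges. By (a), it therefore has at least $\alpha|z|-K$ marks. Extend it to a complete path by at most $K$ edges at each end.

(c) Let $d$ be the denominator of $\alpha$, and decompose the complete path as in (a). A simple cycle of mean less than $\alpha$ contributes at least $1/d$ to the deficit, so there are at most $d(\delta(c)+K)$ such cycles. Every edge outside $\Gamma'$ belongs to one of them or to the remainder. $\square$

All these objects are computable. So is exactness: removing a cycle from a complete path does not increase its deficit, so it suffices to inspect complete paths of length at most $K$.

**Lemma 4.** One of the first $2k+1$ graphs in the sequence $\Gamma,\Gamma',\Gamma'',\dots$ is exact.

*Proof.* Define the *rank* of a word $w$ as $|\operatorname{Im}U_w|+|\operatorname{Im}D_w|$. It lies between $2$ and $2k+2$. It suffices to show that, if $\Gamma$ is not exact, the least rank of a loop is strictly larger in $\Gamma'$ than in $\Gamma$.

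Let $u$ be a loop of $\Gamma'$. It lies on a complete path of the form $c=puuus$. Since $u$ is a factor of $c$, each of the two images is at most as large for $c$ as for $u$. Suppose that both are equally large. We shall deduce that $\Gamma$ is exact.

In $ccc$, the word between the middle $u$ of the first factor and the middle $u$ of the third is $z=uscpu$. Since $z$ is a factor of $ccc$,
$$|\operatorname{Im}U_z|\ge|\operatorname{Im}U_c|=|\operatorname{Im}U_u|.$$
Since $z$ begins and ends with $u$, we also have $U_z=U_z\circ U_u$ and $\operatorname{Im}U_z\subseteq\operatorname{Im}U_u$. Thus $U_z$ maps the finite chain $\operatorname{Im}U_u$ onto itself and is weakly increasing, so it is the identity there. Hence $U_z=U_u$, and likewise $D_z=D_u$.

By (4), an entry of the middle $u$ is now free in $c$ exactly when it is free in $u$. Therefore $\varphi(u)$ is the number of marks on $u$, which is $\alpha|u|$ by Lemma 3(a). The projection of $u$ is a loop of $\Gamma$ with deficit zero. $\square$

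**Example 2.** Let $\Pi=\{123,132,312\}$, and call an entry a *peak* if it exceeds the preceding entry. No two peaks are adjacent. The other entries form a decreasing chain, so they are tied in every loop. The only entries above a peak in $P_w$ are the later peaks of the same alternating stretch. Peaks are therefore tied in an alternating loop, and free in a loop that contains a double descent.

It follows that $\alpha(\Gamma_\Pi)=1/2$ and that $\Gamma_\Pi$ is not exact. Every loop of the derived graph is alternating, so that graph is exact, with $\alpha=0$. Proposition 1 below then gives
$$a_n(\Pi)=e^{O(n)}(n/\log n)^{n/2}.$$

For $\Pi=\{123,132,321\}$, every loop is alternating and its peaks are free. The graph is exact with $\alpha=1/2$, in agreement with the formula $(n-1)!!+(n-2)!!$ of [12]. $\square$

## 5. The growth of allowed patterns

Put $\lambda_1(x)=\log(1+x)$ and $\lambda_{j+1}=\lambda_1\circ\lambda_j$. A *profile* is a sequence of rationals $\alpha_1\ge\dots\ge\alpha_r\ge0$. Its *growth function* is
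$$G=\sum_{j<r}\alpha_j(\lambda_j-\lambda_{j+1})+\alpha_r\lambda_r.$$
The functions $\lambda_j-\lambda_{j+1}$ and $\lambda_r$ are nonnegative and nondecreasing. Hence so are $G$ and $\alpha\lambda_1-G$, for every $\alpha\ge\alpha_1$. In particular, multiplying the argument of $G$ by a bounded factor changes its value by $O(1)$.

**Lemma 5.** Let $G$ and $G'$ be the growth functions of the profiles $(\alpha,\alpha_2,\dots,\alpha_r)$ and $(\alpha_2,\dots,\alpha_r)$, and fix $\varepsilon>0$. For $n\ge2$ and $\ell\ge1$,
$$G'(\ell)+\alpha\log\frac n\ell\le G(n)+\varepsilon\,\frac{\log n}{\ell}+O(1).$$
If $\ell=\log n+O(1)$, the left side is $G(n)+O(1)$.

*Proof.* Put $t=\lambda_1(n)$ and $\psi=\alpha\lambda_1-G'$. Then $G(n)=\alpha t-\psi(t)$, while the left side is $\alpha t-\psi(\ell)+O(1)$. This gives the last assertion. For $\ell\ge t$, the inequality holds because $\psi$ is nondecreasing. For $\ell<t$, use
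$$\psi(t)-\psi(\ell)\le\alpha\log(t/\ell)\le\varepsilon(\log n)/\ell+O(1).\qquad\square$$

**Proposition 1.** Let $\Gamma_1=\Gamma$ and $\Gamma_{j+1}=\Gamma_j'$, and let $\Gamma_r$ be the first exact graph in this sequence. If $G$ is the growth function of $(\alpha(\Gamma_1),\dots,\alpha(\Gamma_r))$, then
$$F_\Gamma(n)=nG(n)+O(n).$$

*Proof.* We use induction on $r$ and write $\alpha=\alpha(\Gamma)$. Lemma 2, with single edges as pieces, gives $F_\Gamma(n)\le\alpha n\log n+O(n)$. If $\Gamma$ is exact, apply Lemma 1(b) to a loop of deficit zero and truncate its power to length $n$. This gives the matching lower bound.

Suppose now that $\Gamma$ is not exact and that $F_{\Gamma'}(\ell)=\ell G'(\ell)+O(\ell)$.

For the lower bound, take $\ell=\lceil\log n\rceil$ and a path $z$ of length $\ell$ in $\Gamma'$ that maximizes $F$. Let $c$ be the loop given by Lemma 3(b), and let $N=\lceil n/|c|\rceil$. By Lemma 1(b),
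$$F(c^N)\ge N\big(F(z)+(\alpha|c|-3K)\log N-O(|c|)\big).$$
Since $\log N=O(|c|)$, the right side is $N|c|\big(G'(\ell)+\alpha\log(n/\ell)-O(1)\big)$. By Lemma 5, this is at least $nG(n)-O(n)$. Truncating to length $n$ costs only $O((\log n)^2)$.

For the upper bound, let $w$ be a path of length $n\ge2$, and take a tree as in Sect. 3 whose leaves are the edges of $w$. On each branch the ratios $|\nu|/|c|$ multiply to $n$, so one of them is at least $n^{1/H}$. Stop each branch at the child $c$ of the first such step. This divides $w$ into paths $c_1,\dots,c_N$.

Let $\delta_i=\delta_\nu(c_i)$, where $\nu$ is the parent of $c_i$. Sum (5) over the nodes above the $c_i$, and keep only these deficits:

$$F(w)\le\sum_i\Big(F(c_i)+\alpha|c_i|\log\frac n{|c_i|}-\delta_i\,\frac{\log n}H\Big)+O(n).\tag{6}$$

Next we divide each $c_i$ into pieces. If its parent has at least three children, then $c_i$ is a loop. Its deficit is at least $1/d$, where $d$ is the denominator of $\alpha$, because $\Gamma$ is not exact. Divide its complete path into the single edges outside $\Gamma'$ and the maximal subpaths in $\Gamma'$. By Lemma 3(c), there are $O(\delta_i)$ pieces.

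If the parent has two children, divide $c_i$ into single edges. Each such $c_i$ has at most $n^{-1/H}$ times the length of its parent. Together they therefore give at most $2Hn^{1-1/H}=O(n/\log n)$ pieces.

The total number of pieces is thus $O\big(\sum_i\delta_i+n/\log n\big)$. Apply Lemma 2 to each $c_i$ in (6). For a constant $\varepsilon>0$, we obtain
$$F(w)\le\sum_{\text{pieces }z}\Big(F(z)+\alpha|z|\log\frac n{|z|}-\varepsilon\log n\Big)+O(n).$$
Every piece is a single edge or a path of $\Gamma'$, so $F(z)\le|z|G'(|z|)+O(|z|)$. By Lemma 5, its term in the sum is at most $|z|(G(n)+O(1))$. The lengths of the pieces add up to $n$. $\square$

**Theorem 1.** Let $\Pi$ be a finite set of patterns of length at most $m$, where $m\ge2$. Either $a_n(\Pi)=0$ for all large $n$, or (1) holds with $s\le2m-2$ and rational exponents such that
$$\beta_j\ge0,\qquad\beta_1+\dots+\beta_s\le\alpha.$$
In the second case, either $\alpha=1$ and $s=0$, or $\alpha\le1-1/(m-1)$. An algorithm decides from $\Pi$ which case holds and computes the exponents.

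*Proof.* Combine (3), Proposition 1 and Lemma 4, taking $s=r-1$ and $\beta_j=\alpha(\Gamma_j)-\alpha(\Gamma_{j+1})$. Only the restriction on $\alpha$ remains to be proved.

Suppose that a loop $c$ of $\Gamma_\Pi$ has a tied entry $x$. Work in a high power of $c$, and let a prime denote the copy of an entry two factors later. Say $x<x'$, the other case being symmetric. This relation follows from comparisons within windows,
$$x=y_0<y_1<\dots<y_t=x'.$$
Each $y_i$ satisfies $y_i\le x'\le y_i'$, so it is tied. The positions of consecutive $y_i$ differ by at most $m-1$. Hence at least $2|c|/(m-1)$ of the $2|c|$ positions following $x$ are tied, and $\varphi(c)/|c|\le1-1/(m-1)$.

If every loop has a tied entry, this bounds $\alpha$. Otherwise $\alpha=1$ and $\Gamma_\Pi$ is exact. $\square$

When $\alpha=0$, formula (1) says only that the growth is at most exponential. There is a further gap in this range.

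**Proposition 2.** Either $a_n(\Pi)$ is bounded by a polynomial, or $a_n(\Pi)\ge\gamma^n$ for some $\gamma>1$ and all large $n$.

*Proof.* Distinct paths of $\Gamma_\Pi$ give distinct permutations. If some vertex lies on two different simple cycles, the second alternative follows.

Otherwise there are polynomially many paths of each length. Each has one of finitely many forms $p_0c_1^{N_1}p_1\cdots c_t^{N_t}p_t$, with fixed paths $p_i$, fixed loops $c_i$, and $N_i\ge2$. Call an entry *inner* if it belongs to one of the powers but not to its first or last factor. The number of other entries is bounded. If the inner entries always form a chain, the first alternative follows.

Suppose instead that some path has incomparable inner entries $x$ and $y$, in the $i$th and $j$th powers. Raise $N_i$ and $N_j$ by $M$. If $i=j$, shifting $x$ and $y$ together gives $M$ incomparable pairs. If $i\ne j$, then by (4) every inner copy of $x$ is incomparable with every inner copy of $y$. In both cases we find at least $M/3$ disjoint incomparable pairs, in a path whose length is linear in $M$.

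Every chain misses at least $M/3$ entries. Sort the entries into levels by height, and order each level arbitrarily. This gives at least $2^{M/3}$ linear extensions. Truncation supplies the intermediate lengths. $\square$

**Corollary 1.** (a) The sequence $a_n(\Pi)$ grows at most exponentially if and only if no loop of $\Gamma_\Pi$ has a free entry. Otherwise $a_n(\Pi)\ge n^{\varepsilon n}$ for some $\varepsilon>0$ and all large $n$.

(b) We have $a_n(\Pi)\ge\gamma^nn!$ for some $\gamma>0$ and all large $n$ if and only if $\Pi$ is avoided by a periodic real sequence with distinct entries in every window. Otherwise $a_n(\Pi)\le e^{O(n)}(n!)^{1-1/(m-1)}$.

Both conditions are decidable.

*Proof.* Everything follows from Theorem 1 except the equivalence in (b). If the periodic sequence exists, scale it into $(0,1)$. Independent uniform variables then follow its first $n$ terms closely enough to avoid $\Pi$ with probability at least $\gamma^n$.

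Conversely, if $\alpha=1$, there is a loop $c$ with no tied entry. Draw an arc $x\to y$ between entries of $c$ whenever a copy of $x$ lies below a copy of $y$ in a window of a power of $c$. A directed cycle would make an entry comparable with another of its copies, and hence tied. So we can assign real values that increase along all arcs, and repeat them periodically. $\square$

**Corollary 2.** If a piecewise monotone map has finitely many forbidden root patterns, they satisfy the condition in Corollary 1(a). If the map is also continuous, all its recurrent points are periodic.

*Proof.* Let $\Pi$ be the set of roots. Then $a_n(\Pi)$ counts the allowed patterns, and it is at most exponential by [5].

Suppose that $x_0,x_1,\dots$ is the orbit of a nonperiodic recurrent point. Its terms are distinct. We can choose $p\ge m$ so that $x_{p+i}$ is as close as we like to $x_i$ for $0\le i<2m$. Repeat $x_m,\dots,x_{p+m-1}$ periodically. Every window of this sequence is a window of the orbit or is close to a window of $x_0,\dots,x_{2m-1}$. The sequence therefore avoids $\Pi$, and Corollary 1(b) gives a contradiction. $\square$

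The existence of infinitely many roots was proved for shifts in [2] and for logistic maps in [10].

**Remark.** Proposition 1 allows an item to be kept for an arbitrarily long time, so it reaches beyond consecutive patterns. For instance, avoidance of the generalized pattern 1-23 can be checked by keeping the last entry and the current minimum. These permutations are counted by the Bell numbers [6], for which $\alpha=\beta_1=1$. The restriction on $\alpha$ in Theorem 1 is thus specific to consecutive patterns.

## 6. Forbidden patterns with prescribed growth

The empty set of patterns has $\alpha=1$. We now realize all other exponents permitted by Theorem 1, with patterns of unrestricted length.

**Theorem 2.** Let $\alpha,\beta_1,\dots,\beta_s$ be nonnegative rationals with $\beta_1+\dots+\beta_s\le\alpha<1$. Then (1) holds for some finite set $\Pi$.

*Proof.* A *row system* consists of finitely many *kinds* of rows, with distinct positive lengths. For each ordered pair of kinds, it prescribes some inequalities between the entries of two consecutive rows of those kinds. Every row must be increasing.

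For a sequence $z$ of kinds with total length $|z|$, let $E(z)$ count the permutations that satisfy these conditions when divided into rows according to $z$. We say that the system *has growth* $G$ if the following hold:

- For every $z$, we have $\log E(z)\le|z|G(|z|)+O(|z|)$.
- For every large $n$, some $z$ satisfies $n-O(1)\le|z|\le n$ and $\log E(z)\ge nG(n)-O(n)$.

The *free system* has one kind, of length 1, and no inequalities. Its growth is $\lambda_1$.

Start from a system with counting function $E_0$ and growth $G_0$. Fix integers $p,q\ge0$ and $Q\ge p+q+2$. Replace each kind of length $h$ by a kind of length $Qh$, whose row consists, from left to right, of:

- $p$ *outer* segments, each of length $h$;
- a *lower guard* of length $h$;
- $q$ *confined* segments, each of length $h$;
- an *upper guard* containing the remaining entries.

Between consecutive rows we impose three conditions. Corresponding outer segments, and corresponding confined segments, obey the inequalities of the old system. Each guard continues to increase from one row to the next. Finally, there is a descent between the rows. The segments in a fixed place of the rows form a *strand*. We use this construction in two ways.

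*First construction.* Take $p=0$. For a sequence $z$ of old kinds, the new count satisfies
$$E_0(z)^q\le E\le Q^{Q|z|}E_0(z)^q.$$
For the lower bound, place the strands in disjoint intervals of values. For the upper bound, record the strand of each rank and the order within each confined strand. The new system has growth $(q/Q)G_0$.

*Second construction.* Take $p>0$, and add a *separator* kind of length 1. Its entry must exceed the last entry of the preceding row. It must also lie below the first entry of the lower guard of the next row, if that row is not a separator.

Suppose that $N$ separators divide a sequence into stretches $z_0,\dots,z_N$ of old kinds, possibly empty. Put $\ell_i=|z_i|$ and $\ell=\sum_i\ell_i$, so that the total length is $n=Q\ell+N$. Then

$$B\le E\le(Q+1)^nB,\qquad B=\binom{\ell}{\ell_0,\dots,\ell_N}^{p}\prod_iE_0(z_i)^{p+q}.\tag{7}$$

For the lower bound, give each outer strand its own interval of values, and interleave its stretches arbitrarily. Above these intervals, for each stretch in turn, place its lower guard, its confined strands, its upper guard and the next separator.

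For the upper bound, the guards force all confined and guard entries of a stretch to lie between the adjacent separators. It therefore suffices to record three things: the strand of each rank, counting the separators as one strand; the orders within the stretches; and the interleaving of the stretches in each outer strand. This proves (7).

Put $\alpha_1=p/Q$ and $\theta=(p+q)/Q$. Assume that $G'=\theta G_0$ is the growth function of a profile $(\alpha_2,\dots,\alpha_r)$ with $\alpha_2\le\alpha_1$. We claim that the new system has the growth function $G$ of $(\alpha_1,\dots,\alpha_r)$. By (7) and Lemma 5, for any fixed $\varepsilon>0$,
$$\begin{aligned}\log E&\le\sum_{\ell_i>0}Q\ell_i\Big(G'(\ell_i)+\alpha_1\log\frac n{\ell_i}\Big)+O(n)\\&\le(n-N)G(n)+(N+1)Q\varepsilon\log n+O(n).\end{aligned}$$
For large $n$ we have $G(n)\ge\frac12\alpha_1\log n$. Choosing $\varepsilon=\alpha_1/(2Q)$ gives $\log E\le nG(n)+O(n)$.

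For the lower bound, repeat as often as possible a stretch of length $\log n+O(1)$ that attains the growth $G_0$. Fill the remaining $O(\log n)$ positions with separators. Then $Q\ell=n-O(n/\log n)$, and (7) and Lemma 5 give $\log E\ge nG(n)-O(n)$. This proves the claim.

Every profile with $\alpha_1<1$ is now realized by induction on its length. If $r=1$ or $\alpha_1=0$, apply the first construction to the free system. Otherwise choose a rational $\theta$ with $\alpha_1<\theta<1$, and realize $(\alpha_2/\theta,\dots,\alpha_r/\theta)$. Then apply the second construction with $p=\alpha_1Q$ and $p+q=\theta Q$, for a suitable large $Q$.

It remains to pass to forbidden patterns. Take the profile defined by $\alpha_1=\alpha$ and $\alpha_{j+1}=\alpha_j-\beta_j$, with growth function $G$. Choose a rational $\theta\in(\alpha,1)$, realize $G/\theta$, and apply the first construction with $q/Q=\theta$. The resulting system has growth $G$ and a descent between any two consecutive rows. Its rows are therefore the maximal increasing runs, and their lengths determine their kinds.

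Let $M$ be the greatest row length. Call a run *complete* if it has a descent on both sides. Forbid the following:

- increasing runs of length $M+1$;
- complete runs whose length is not that of a kind;
- two consecutive complete runs that violate the prescribed inequalities.

Each violation is visible in at most $2M+2$ adjacent entries, so these conditions define a finite set $\Pi$.

Every permutation counted by some $E(z)$ avoids $\Pi$. Conversely, deleting the first and last runs of a permutation that avoids $\Pi$ removes at most $2M$ entries and leaves a valid arrangement of rows. There are at most $2^n$ sequences of kinds with total length at most $n$. Together with $a_{n+1}(\Pi)\le(n+1)a_n(\Pi)$, this yields $\log a_n(\Pi)=nG(n)+O(n)$, which is (1). $\square$

**Remark.** Our method does not determine the factor $e^{O(n)}$ in (1). We do not know whether its $n$th root always converges.
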